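\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bp}{\mathbf p}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{On multilinear Hilbert transforms along polynomial and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multilinear Hilbert transform along any tuple of polynomials, truncated to $N$ dyadic scales, has norm $O(N^{1-c})$. The estimate is uniform in the coefficients and the dimension, and it also holds for the discrete operator. For rational curves we show that there may be no cancellation at all: along $(t,\,t^{-2},\,t^{-2}+t+t^2)$ the trilinear operator has norm comparable to $N$, although the linear Hilbert transform along every rational curve is bounded. Together these results determine which sets of integer exponents force cancellation. We do not prove boundedness uniformly in $N$.
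\end{abstract}

\maketitle

\section{Introduction}

Let $\bP=(P_1,\dots,P_k)$ be a tuple of curves in $\R^n$. The $k$-linear Hilbert transform along $\bP$, truncated at $0<A<B$, is
\begin{equation}\label{H}
H_{\bP}^{A,B}(f_1,\dots,f_k)(x):=\int_{A<|t|\le B}\prod_{i=1}^k f_i(x-P_i(t))\,\frac{dt}{t}.
\end{equation}
When $k=1$, this operator is bounded on $L^p$, $1<p<\infty$, for every polynomial curve (\cite{SW}) and for every rational curve (\cite{FW}). In both cases the bound is independent of the coefficients. One would like to know how much of this survives for larger $k$.

For two functions on the line, boundedness was proved by Lacey and Thiele \cite{LT} for linear polynomials, and by Li \cite{Li} and Li and Xiao \cite{LX} for curved pairs $(t,Q(t))$. Dong \cite{Dong} treated any two polynomials with distinct leading and trailing degrees, and conjectured that his bound does not depend on the coefficients. Curves mixing flat and curved behavior are studied in \cite{GL,Lie}. In the plane, bounds for the triangular Hilbert transform appear in the recent preprints \cite{OA1,LLWW}. For $k\ge3$, boundedness is available for special tuples, among them moment curves (\cite{HL,GLZ,DFR}) and the hybrid triples of \cite{BBL}. A proof for $(t,2t,3t)$ is announced in \cite{OA2}.

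For general $k$, a first question is whether different scales cancel at all.

\begin{definition*}
Fix exponents with $\frac1r=\sum_i\frac1{p_i}\le1$. The \textbf{growth function} $\Gamma_{\bP}(N)$ is the supremum, over $0<A<B\le 2^NA$, of the norm of $H_\bP^{A,B}$ from $L^{p_1}\times\dots\times L^{p_k}$ to $L^r$.
\end{definition*}

H\"older's inequality gives $\Gamma_\bP(N)\le 2N$. For \emph{linear} $P_i$ this was improved to $o(N)$ by Tao \cite{Tao16} and Zorin-Kranich \cite{ZK}, and to $O(N^{1-c})$ by Durcik, Kova\v c and Thiele \cite{DKT}. Our first theorem gives a power saving for all polynomials.

\begin{theorem}\label{thm poly}
Let $k,d\ge1$, $p_1,\dots,p_k\in(1,\infty)$ and $\frac1r=\sum_i\frac1{p_i}<1$. There are $C,c>0$, depending only on these parameters, such that for all $n$, all polynomials $P_1,\dots,P_k:\R\to\R^n$ of degree at most $d$, and all $A>0$, $N\ge1$,
\[
\Big\|\sup_{A\le A'<B'\le2^NA}\big|H_\bP^{A',B'}(f_1,\dots,f_k)\big|\Big\|_r\le CN^{1-c}\prod_{i=1}^k\|f_i\|_{p_i}.
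\]
The same holds on $\Z^n$, for polynomials $P_i:\Z\to\Z^n$, when the integral in \eqref{H} is replaced by a sum over integers.
\end{theorem}

Our second theorem shows that the linear theory of rational curves has no trilinear counterpart, even in this weak form.

\begin{theorem}\label{thm rational}
Let $a,b$ be positive integers with $a+b$ odd, and let $\mathbf R=(R_1,R_2,R_3)$ be real rational functions. Suppose that at $t=0$ both $R_1$ and $R_3-R_2$ have a zero of order $a$, and $R_2$ has a pole of order $b$. Then, for all exponents with $r\ge1$, we have $\Gamma_{\mathbf R}(N)\simeq N$ for large $N$.
\end{theorem}

For Laurent polynomials the two phenomena give a complete alternative.

\begin{theorem}\label{thm Laurent}
Let $E\subset\Z$ be finite. Consider tuples $\bP$ of Laurent polynomials in which only the powers $t^e$, $e\in E$, occur, and exponents as in Theorem \ref{thm poly}.
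\begin{enumerate}
\item If $E\subset[0,\infty)$, or $E\subset(-\infty,0]$, or $E\subset2\Z$, then $\Gamma_\bP(N)\lesssim N^{1-c}$ for every such tuple, uniformly in the coefficients.
\item Otherwise there is such a tuple, of at most five scalar Laurent polynomials, with $\Gamma_\bP(N)\simeq N$ for large $N$.
\end{enumerate}
\end{theorem}

Remarks.
1. Theorem \ref{thm poly} needs no condition on degrees or on algebraic relations among the $P_i$. It covers, for instance, $(t,2t,3t+t^2)$ and the resonant triple $(t,t^2,t+t^2)$. We know of no earlier improvement on the trivial bound for general tuples, continuous or discrete.

2. Theorem \ref{thm poly} falls short of boundedness, and it does not settle Dong's conjecture. Where boundedness is known, our estimate is weaker. A bound independent of $N$ for all tuples would contain the open conjecture on the simplex Hilbert transform, which is the case $P_i(t)=te_i$. Our $c$ is very small in general.

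3. Theorem \ref{thm rational} applies to $(t,\,t^{-2},\,t^{-2}+t+t^2)$, whose members are linearly independent. So the absence of linear modulation symmetry does not guarantee any cancellation. We do not know whether an example with two functions exists.

4. The passage to a simpler tuple in Section \ref{sec TT} is the reduction used by Walsh \cite{Walsh}, following Tao \cite{Tao08}, to prove norm convergence of multiple ergodic averages. Here it is carried out inside a single $TT^*$ step, which costs a square root, like each step of the induction in \cite{DKT}. The process terminates by a version of Bergelson's PET induction \cite{Ber}. Theorem \ref{thm rational} is in the spirit of the multi-parameter counterexamples of \cite{GK,MPTT}. The point is that a one-parameter operator can contain such a configuration.

A power saving already gives bounded operators whose kernels are not integrable at $0$ or at $\infty$.

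\begin{theorem}\label{thm log}
In the setting of Theorem \ref{thm poly} there is $\epsilon>0$ with the following property. If $1/t$ in \eqref{H} is replaced by
\[
K(t):=t^{-1}\big(1+\big|\log_2|t|\big|\big)^{\epsilon-1},
\]
then the supremum over all truncations is bounded from $L^{p_1}\times\dots\times L^{p_k}$ to $L^r$, uniformly in the coefficients, and the principal value exists almost everywhere. The same is true of
\[
\sum_{0<|t|\le B}K(t)\prod_{i=1}^kf_i(T^{P_i(t)}x),\qquad B\to\infty,
\]
for every measure preserving action $T$ of $\Z^n$ and polynomials $P_i:\Z\to\Z^n$ of degree at most $d$.
\end{theorem}

Section \ref{sec red} reduces Theorem \ref{thm poly} to two statements, an analytic one (Proposition \ref{prop TT}) and an algebraic one (Proposition \ref{prop PET}). These are proved in Sections \ref{sec TT} and \ref{sec PET}. Section \ref{sec random} contains the construction behind Theorem \ref{thm rational}. Theorems \ref{thm Laurent} and \ref{thm log} are deduced in the last section.

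We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. In the lower bounds the constants may depend on the curves. The indicator of a set $S$ is $\chi_S$, and $e_1,e_2,\dots$ are the coordinate vectors.

\section{Decomposition and reduction}\label{sec red}

We treat all settings at once. Let $\K$ be $\R$ or $\Z$, and read integrals over $\Z^m$ as sums. Let $(X,\mu)$ be a $\sigma$-finite measure space with a jointly measurable, measure preserving action of $\K^n$, written $x\mapsto x+v$. By a polynomial we mean a real polynomial map of degree at most $d$ that sends $\K^m$ into $\K^n$.

Let $\cJ\subset\Z$ be a finite set with $J\ge1$ elements. We call kernels $\psi_j\in L^1(\K^m)$, $j\in\cJ$, \textbf{admissible} if $\psi_j$ is supported in $|t|\le2^{j+1}$ and
\begin{equation}\label{adm}
\int\psi_j=0,\qquad \|\psi_j\|_1\le1,\qquad \int|\psi_j(t+h)-\psi_j(t)|\,dt\le2^{-j}|h|
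\end{equation}
for all $h\in\K^m$. Put
\[
T_j(f_1,\dots,f_k)(x):=\int\prod_{i=1}^kf_i(x-P_i(t))\,\psi_j(t)\,dt .
\]

\begin{theorem}\label{thm general}
For $k,d,p_i,r$ as in Theorem \ref{thm poly} there are $C,c>0$, depending on nothing else, such that for all polynomials $P_i$ and all admissible kernels
\[
\sum_{j\in\cJ}\|T_j(f_1,\dots,f_k)\|_r\le CJ^{1-c}\prod_{i=1}^k\|f_i\|_{p_i}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm poly}, assuming Theorem \ref{thm general}]
Normalize $\|f_i\|_{p_i}=1$, and let $I_j:=\{t\in\K:2^j<|t|\le2^{j+1}\}$. The function $t^{-1}\chi_{I_j}$ is odd, has $L^1$ norm at most $2$, and has total variation at most $4\cdot2^{-j}$. Hence the kernels $\psi_j:=(4t)^{-1}\chi_{I_j}$ are admissible. Set
\begin{equation}\label{Sj}
S_j(x):=\int_{I_j}\prod_{i=1}^k|f_i(x-P_i(t))|\,\frac{dt}{|t|},\qquad\text{so that}\quad\|S_j\|_r\le2 .
\end{equation}
Let $\cJ$ consist of those $j$ for which $(2^j,2^{j+1}]$ meets $(A,2^NA]$. Then $J\le N+2$. Every range $A'<|t|\le B'$ under consideration is a union of whole sets $I_j$ and at most two partial ones. So the supremum is at most
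\[
4\sum_{j\in\cJ}|T_j(f_1,\dots,f_k)|+2\Big(\sum_{j\in\cJ}S_j^r\Big)^{1/r}.
\]
The $L^r$ norm of this is $\lesssim J^{1-c}+J^{1/r}$, and $r>1$.
\end{proof}

It is convenient to pass to forms. A \textbf{system} is a finite set $\cP$ of polynomials that vanish at the origin, with $0\in\cP$. An \textbf{exponent tuple} for a system $\cP\ne\{0\}$ is a family $\bp=(p_Q)_{Q\in\cP}$ in $(1,\infty)$ with $\sum_Q1/p_Q=1$. Fix admissible kernels. Let $A(\cP,\bp)$ be the best constant in
\begin{equation}\label{defA}
\sum_{j\in\cJ}|\Lambda_j|\le A(\cP,\bp)\,\max_j\|g_j\|_{p_0}\prod_{Q\in\cP\setminus\{0\}}\|f_Q\|_{p_Q},
\end{equation}
where
\[
\Lambda_j:=\iint g_j(x)\prod_{Q\in\cP\setminus\{0\}}f_Q(x-Q(t))\,\psi_j(t)\,dt\,d\mu(x).
\]
Note that $g_j$ may depend on the scale, while $f_Q$ may not. H\"older's inequality gives $A(\cP,\bp)\le J$. If $\cP=\{0\}$ then $\Lambda_j=0$ by \eqref{adm}, and we set $A(\{0\},\cdot):=0$.

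Any list of polynomials can be turned into a system. We remove constant terms by translating the functions. We multiply together functions attached to the same polynomial, adding their reciprocal exponents. We absorb into $g_j$ the functions attached to $0$. By H\"older's inequality, none of this increases the product of the norms. By duality, Theorem \ref{thm general} therefore follows from
\begin{equation}\label{goal}
A(\cP,\bp)\le CJ^{1-c},\qquad\text{with $C,c>0$ depending only on $d$, $\#\cP$ and $\bp$.}
\end{equation}

\begin{lemma}\label{lem interp}
For any two exponent tuples $\bp,\bp^*$ there is $\vartheta\in(0,1)$, depending only on them, with $A(\cP,\bp)\le A(\cP,\bp^*)^{\vartheta}J^{1-\vartheta}$.
\end{lemma}

\begin{proof}
For small $\vartheta$ we can write $1/\bp=\vartheta/\bp^*+(1-\vartheta)/\tilde\bp$ with an exponent tuple $\tilde\bp$. Multiplying each $g_j$ by a unimodular constant removes the absolute values in \eqref{defA}. Now run the multilinear Riesz--Thorin argument for $\sum_j\Lambda_j$, deforming each normalized $g_j$ separately, and use $A(\cP,\tilde\bp)\le J$.
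\end{proof}

Let $\cP\neq\{0\}$ be a system. A \textbf{pivot} of $\cP$ is an element $P$ of maximal degree. For $h\in\K^m$ and $Q\in\cP\setminus\{P\}$ define
\begin{equation}\label{Qh}
Q^h(t):=P(t)+(Q-P)(t+h)-(Q-P)(h).
\end{equation}
The \textbf{reduced system} is
\[
\cP^h:=\{Q,\ Q^h:\ Q\in\cP\setminus\{P\}\}.
\]
It is a system, because $P\neq0$. If $\#\cP=k+1$, it comes from a list of $2k$ polynomials. Let $\bp^h$ assign the exponent $2k/\nu$ to an element that occurs $\nu$ times in this list. This is an exponent tuple unless $\cP^h=\{0\}$.

\begin{proposition}\label{prop TT}
Let $\#\cP=k+1$ and let $P$ be a pivot. Define $\bp^*$ by $p_P^*=2$ and $p_Q^*=2k$ for $Q\ne P$. Then
\[
A(\cP,\bp^*)^2\le5J+2J\sup_{h\in\K^m}A(\cP^h,\bp^h).
\]
\end{proposition}

The \textbf{leading part} of a nonzero polynomial is its homogeneous part of highest degree. For $1\le e\le d$, let $w_e$ be the number of distinct leading parts of degree $e$ among the differences $Q-P$, $Q\in\cP\setminus\{P\}$. The \textbf{weight} of $(\cP,P)$ is $w(\cP,P):=(w_d,\dots,w_1)$. We order weights lexicographically, which is a well-ordering.

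\begin{proposition}\label{prop PET}
If $\cP^h\ne\{0\}$, then $\cP^h$ has a pivot $P'$ with $w(\cP^h,P')<w(\cP,P)$.
\end{proposition}

\begin{proof}[Proof of \eqref{goal}, assuming the two propositions]
We prove the following statement by induction on $w$. For every $k$ and $\bp$ there are $C,c>0$, depending only on $w,k,\bp$, such that $A(\cP,\bp)\le CJ^{1-c}$ whenever $\#\cP=k+1$ and some pivot of $\cP$ has weight $w$.

Fix such a system and pivot. Each reduced system is either $\{0\}$ or has a pivot of smaller weight. It has at most $2k$ elements, the entries of its weight are at most $2k$, and its exponents have the form $2k/\nu$. So only finitely many instances of the induction hypothesis are needed, and they can be listed in terms of $w$ and $k$. We obtain $\sup_hA(\cP^h,\bp^h)\le C'J^{1-c'}$ with some $c'\in(0,1]$. Proposition \ref{prop TT} gives $A(\cP,\bp^*)\lesssim J^{1-c'/2}$, and Lemma \ref{lem interp} extends this to $\bp$ with a smaller saving. This closes the induction.

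Finally, for given $d$ and $k$ only finitely many weights occur.
\end{proof}

\section{$TT^*$ method}\label{sec TT}

In this section we prove Proposition \ref{prop TT}. Assume that $\|f_P\|_2\le1$ and that all other functions have $L^{2k}$ norm at most $1$. After rotating each $g_j$ we may assume $\Lambda_j\ge0$. Write $f_0^j:=g_j$, and $f_Q^j:=f_Q$ for $Q\neq0$. The substitution $y=x-P(t)$ gives
\[
\Lambda_j=\int f_PD_j\,d\mu,\qquad D_j(y):=\int\psi_j(t)\prod_{Q\ne P}f_Q^j\big(y+(P-Q)(t)\big)\,dt .
\]
The product has $k$ factors, so $\|D_j\|_2\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big(\sum_j\Lambda_j\Big)^2\le\Big\|\sum_jD_j\Big\|_2^2\le J+2\sum_{l\in\cJ}\Big|\sum_{j\in\cJ,\,j<l}\int D_j\overline{D_l}\,d\mu\Big| .
\end{equation}

Fix $l$ and $j<l$. Call the integration variable in $D_j$ by $t$ and the one in $D_l$ by $t+h$, and return to $x=y+P(t)$. By \eqref{Qh},
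\[
y+(P-Q)(t+h)=x-Q^h(t)-(Q-P)(h).
\]
Therefore
\[
\int D_j\overline{D_l}\,d\mu=\iint\psi_j(t)\,\overline{\psi_l(t+h)}\,G_j(t,h)\,dt\,dh,
\]
where
\[
G_j(t,h):=\int\prod_{Q\ne P}f_Q^j(x-Q(t))\,\overline{f_Q^l\big(x-Q^h(t)-(Q-P)(h)\big)}\,d\mu(x).
\]
There are $2k$ factors here, so $|G_j|\le1$. By \eqref{adm}, replacing $\psi_l(t+h)$ with $\psi_l(h)$ changes the double integral by at most
\[
\int|\psi_j(t)|\,2^{-l}|t|\,dt\le2^{j+1-l}.
\]
These errors sum to at most $2$ over $j<l$. Hence
\begin{equation}\label{main term}
\Big|\sum_{j<l}\int D_j\overline{D_l}\,d\mu\Big|\le2+\int|\psi_l(h)|\sum_{j<l}\Big|\int\psi_j(t)G_j(t,h)\,dt\Big|\,dh .
\end{equation}

For fixed $l$ and $h$, the only function in $G_j$ that depends on $j$ is $g_j$, and it is attached to the polynomial $0$. In particular $g_l$ is now a fixed function, attached to $0^h$. After we multiply together functions attached to the same polynomial, the inner sum in \eqref{main term} is part of the left side of \eqref{defA} for the system $\cP^h$ and the exponents $\bp^h$. It is thus at most $A(\cP^h,\bp^h)$. Inserting this into \eqref{CS} and using $\|\psi_l\|_1\le1$ proves the proposition. \qed

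\section{PET method}\label{sec PET}

We now prove Proposition \ref{prop PET}. For $Q\ne P$ the difference $Q-P$ has positive degree. So
\[
Q^h-P=(Q-P)(\cdot+h)-(Q-P)(h)
\]
has the same leading part as $Q-P$. It follows that $P\notin\cP^h$, and that the leading parts of the differences $R-P$, $R\in\cP^h$, are exactly those counted by $w(\cP,P)$.

Let $D:=\deg P$. Since $P$ is a pivot, all $R\in\cP^h$ have degree at most $D$. Let $e\le D$ be the least value of $\deg(R-P)$ for $R\in\cP^h$. We claim that this value is attained by a pivot $P'$ of $\cP^h$. If $e<D$, any element that attains it has degree $D$ and so is a pivot. If $e=D$, every element attains it.

For $R\in\cP^h\setminus\{P'\}$ write $R-P'=(R-P)-(P'-P)$, and let $L$ be the leading part of $P'-P$. There are three cases.
\begin{itemize}
\item If $\deg(R-P)>e$, then $R-P'$ has the same leading part as $R-P$.
\item If $R-P$ has degree $e$ and leading part $L'\ne L$, then $R-P'$ has leading part $L'-L$.
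\item If $R-P$ has leading part $L$, then $\deg(R-P')<e$.
\end{itemize}
Thus the entries of the weight with index greater than $e$ are unchanged, and the entry with index $e$ drops by one. This proves Proposition \ref{prop PET}, and with it Theorems \ref{thm general} and \ref{thm poly}. \qed

\section{Random frequency method}\label{sec random}

We prove a statement that includes Theorem \ref{thm rational}.

\begin{proposition}\label{prop counter}
Let $a,b$ be positive integers. Assume either that $\nu=1$ and $a+b$ is odd, or that $\nu=2$ and $a$ is odd. Let $U_0=0$, and let $U_1,\dots,U_\nu,V_0,\dots,V_\nu$ be real rational functions such that, as $t\to0$,
\[
U_s(t)=s\gamma t^{-b}(1+o(1)),\qquad V_s(t)-U_s(t)=\beta_st^a(1+o(1))\qquad(0\le s\le\nu),
\]
with nonzero constants $\gamma,\beta_0,\dots,\beta_\nu$. Then $\bP=(V_0,U_1,V_1,\dots,U_\nu,V_\nu)$ satisfies $\Gamma_\bP(N)\simeq N$ for large $N$, for all exponents with $r\ge1$.
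\end{proposition}

Theorem \ref{thm rational} is the case $\nu=1$, with $(V_0,U_1,V_1)=(R_1,R_2,R_3)$.

We will test the operator on pure waves whose frequency changes slowly with position. A pair of nearby points $x-U_s$, $x-V_s$ produces the phase (local frequency)$\,\times\,t^a$. The frequency is a sum of $J$ independent terms, and larger terms vary more slowly. For a given $t$, the large terms agree at all the pairs and cancel, while the small terms are invisible. Only one term acts, and we arrange that its effect has a nonzero odd part.

\subsection*{Step 1. One scale}
Put $(\kappa_0,\kappa_1):=(1,-1)$ if $\nu=1$, and $(\kappa_0,\kappa_1,\kappa_2):=(1,-2,1)$ if $\nu=2$. Let $(Y(u))_{u\in\R}$ be the following stationary Markov chain.
\begin{itemize}
\item If $\nu=1$, it moves along $0\to1\to2\to0$, and leaves the states $0,1,2$ at rates $1,1,4$. Its stationary law is $(\frac49,\frac49,\frac19)$.
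\item If $\nu=2$, it takes values in $\{0,1\}$. At the points of a Poisson process of rate one it is resampled, taking the value $1$ with probability $\frac13$.
\end{itemize}
For $\sigma\in\R$, $\theta>0$ and $\tau\neq0$ define
\[
\Delta(\sigma):=\sum_{s=0}^\nu\kappa_sY(-s\sigma),\qquad\varphi(\tau):=\E\exp\big(i\theta\tau^a\Delta(\tau^{-b})\big).
\]

\begin{lemma}\label{lem one scale}
We have $\varphi(-\tau)=\overline{\varphi(\tau)}$ and $|\varphi(\tau)-1|\le C_\theta\min(|\tau|,|\tau|^{-1})$. Moreover, for some $\theta>0$,
\[
I:=\int_0^\infty\Imag\varphi(\tau)\,\frac{d\tau}\tau>0.
\]
\end{lemma}

\begin{proof}
By stationarity, $\Delta(-\sigma)$ has the law of $-\Delta(\sigma)$ when $\nu=1$, and the law of $\Delta(\sigma)$ when $\nu=2$. Under the parity assumptions, changing the sign of $\tau$ therefore changes the sign of $\tau^a\Delta(\tau^{-b})$ in law. This is the first claim.

Next, $|\Delta|\le2$ gives $|\varphi(\tau)-1|\le2\theta|\tau|^a$. Since $\sum_s\kappa_s=0$, we have $\Delta(\sigma)=0$ unless $Y$ jumps in an interval of length $\nu|\sigma|$. This gives $|\varphi(\tau)-1|\lesssim|\tau|^{-b}$, and the second claim follows.

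For $\sigma>0$ let
\[
q(\sigma):=\Pr(\Delta(\sigma)=-2)-\Pr(\Delta(\sigma)=2).
\]
We show that $q>0$. If $\nu=1$, then
\[
q(\sigma)=\Pr(Y(0)=2,Y(\sigma)=0)-\Pr(Y(0)=0,Y(\sigma)=2).
\]
The generator has characteristic polynomial $(z+1)^2(z+4)-4=z(z+3)^2$. So $q$ is a linear combination of $1$, $e^{-3\sigma}$ and $\sigma e^{-3\sigma}$. Since $q(0)=q(\infty)=0$ and $q'(0)=\frac49$, we get $q(\sigma)=\frac49\sigma e^{-3\sigma}$. If $\nu=2$, the values $-2$ and $2$ correspond to the patterns $(0,1,0)$ and $(1,0,1)$. Hence
\[
q(\sigma)=\big(\tfrac4{27}-\tfrac2{27}\big)(1-e^{-\sigma})^2>0.
\]

In both cases $\Delta$ is an integer in $[-2,2]$ with mean zero, so $\Pr(\Delta=1)-\Pr(\Delta=-1)=2q$. Thus for $\tau>0$,
\[
\Imag\varphi(\tau)=q(\tau^{-b})\big(2\sin(\theta\tau^a)-\sin(2\theta\tau^a)\big).
\]
Regard $I$ as a function of $\theta$. The bound $q(\sigma)\lesssim\min(1,\sigma)$ justifies Fubini's theorem, and
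\[
\int_0^\infty I(\theta)e^{-\theta}\,d\theta=\int_0^\infty q(\tau^{-b})\Big(\frac{2\tau^a}{1+\tau^{2a}}-\frac{2\tau^a}{1+4\tau^{2a}}\Big)\frac{d\tau}\tau>0 .
\]
So $I(\theta)>0$ for some $\theta$.
\end{proof}

\subsection*{Step 2. Many scales}
Fix this $\theta$. For $M\ge4$ and $J\ge1$ put
\[
\Phi(\tau):=\prod_{j=1}^J\varphi(M^{-j}\tau),\qquad\Omega:=\{\tau:M^{1/2}<|\tau|\le M^{J+1/2}\}.
\]
Suppose $M^{j-1/2}<\tau\le M^{j+1/2}$. Since $|\varphi|\le1$, Lemma \ref{lem one scale} gives
\[
|\Phi(\tau)-\varphi(M^{-j}\tau)|\le\sum_{l\ne j}|\varphi(M^{-l}\tau)-1|\lesssim M^{-1/2}.
\]
So the integral of $\Imag\Phi(\tau)\,d\tau/\tau$ over this interval is $I+O(M^{-1/2}\log M)$, uniformly in $j$ and $J$. Fix $M$ so large that the error is at most $I/2$. As $\Phi(-\tau)=\overline{\Phi(\tau)}$,
\begin{equation}\label{Phi}
\Big|\int_\Omega\Phi(\tau)\,\frac{d\tau}\tau\Big|=2\Big|\int_{M^{1/2}}^{M^{J+1/2}}\Imag\Phi(\tau)\,\frac{d\tau}\tau\Big|\ge JI .
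\end{equation}

Let $Y_1,\dots,Y_J$ be independent copies of $Y$, and define the random frequency
\[
\lambda(u):=\theta\sum_{j=1}^JM^{-ja}Y_j(M^{jb}u).
\]
For every $u\in\R$,
\[
\tau^a\sum_s\kappa_s\lambda(u-s\tau^{-b})=\sum_{j=1}^J\theta(M^{-j}\tau)^a\sum_s\kappa_sY_j\big(M^{jb}u-s(M^{-j}\tau)^{-b}\big).
\]
Independence and stationarity now give
\begin{equation}\label{expect}
\E\exp\Big(i\tau^a\sum_s\kappa_s\lambda(u-s\tau^{-b})\Big)=\Phi(\tau).
\end{equation}

\subsection*{Step 3. The test functions}
Keep $J$ fixed and let $\delta>0$ be small. Define the unimodular random functions
\[
F_s(x):=\exp\Big(i\,\frac{\kappa_s}{\beta_s}\,\delta^{-a}x\,\lambda\big(\delta^bx/\gamma\big)\Big),\qquad0\le s\le\nu .
\]
Let $t=\delta\tau$ with $\tau\in\Omega$, and $u=\delta^bx/\gamma$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in $x\in\R$ and $\tau\in\Omega$.

The points $\delta^b(x-U_s(t))/\gamma$ and $\delta^b(x-V_s(t))/\gamma$ are both within $o(1)$ of $u-s\tau^{-b}$. The process $\lambda$ is bounded, and its jump rate is bounded. So with probability $1-o(1)$ it takes the value $\lambda(u-s\tau^{-b})$ at both points. On this event the terms linear in $x$ cancel exactly, and
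\begin{align*}
F_s(x-U_s(t))\overline{F_s(x-V_s(t))}&=\exp\Big(i\,\frac{\kappa_s}{\beta_s}\,\delta^{-a}\big(V_s(t)-U_s(t)\big)\lambda(u-s\tau^{-b})\Big)\\
&=\exp\big(i\kappa_s\tau^a\lambda(u-s\tau^{-b})\big)+o(1).
\end{align*}
By \eqref{expect},
\begin{equation}\label{limit}
\E\prod_{s=0}^\nu F_s(x-U_s(t))\overline{F_s(x-V_s(t))}=\Phi(\tau)+o(1).
\end{equation}

Set $A=\delta M^{1/2}$ and $B=\delta M^{J+1/2}$. Choose $L$ larger than all $|U_s(t)|$ and $|V_s(t)|$ for $A\le|t|\le B$. As inputs $f_i$ take $\overline{F_s}\chi_{[-2L,2L]}$ along $V_s$ for $0\le s\le\nu$, and $F_s\chi_{[-2L,2L]}$ along $U_s$ for $1\le s\le\nu$. For $|x|\le L$ the cutoffs have no effect. By \eqref{Phi} and \eqref{limit}, for small $\delta$,
\[
\big|\E\,F_0(x)H_\bP^{A,B}(f_1,\dots,f_{2\nu+1})(x)\big|\ge JI/2\qquad(|x|\le L).
\]
So for some realization the average of $|H_\bP^{A,B}(f_1,\dots,f_{2\nu+1})|$ over $[-L,L]$ is at least $JI/2$. Its $L^r$ norm is then at least $(2L)^{1/r}JI/2$, whereas $\prod_i\|f_i\|_{p_i}=(4L)^{1/r}$. Since $B/A=M^J$, we conclude that
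\[
\Gamma_\bP(J\log_2M)\ge JI/4\qquad\text{for all }J\ge1 .
\]
The function $\Gamma_\bP$ is nondecreasing and $\Gamma_\bP(N)\le2N$. Proposition \ref{prop counter} and Theorem \ref{thm rational} follow. \qed

\section{Laurent polynomials and logarithmic kernels}

\begin{proof}[Proof of Theorem \ref{thm Laurent}]
If $E\subset[0,\infty)$, apply Theorem \ref{thm poly}. If $E\subset(-\infty,0]$, the substitution $t\mapsto1/t$ turns the curves into polynomials and preserves the ratio $B/A$. If $E\subset2\Z$, the integrand in \eqref{H} is odd and the operator is zero.

In the remaining case $E$ contains an odd element and an element of the opposite sign. So there are $a,b\ge1$, not both even, with $a,-b\in E$. Apply Proposition \ref{prop counter} to $U_s=st^{-b}$ and $V_s=st^{-b}+t^a$. Take $\nu=1$ if $a+b$ is odd, and $\nu=2$ if $a$ and $b$ are both odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm log}]
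We work in the setting of Section \ref{sec red} with $m=1$, which covers both the Euclidean and the ergodic statement. Normalize $\|f_i\|_{p_i}=1$. Let $c$ be the saving in Theorem \ref{thm general}, and take $0<\epsilon<\min(c,1-1/r)$.

Put $\omega_j:=(1+|j|)^{\epsilon-1}$. On $I_j$ we have $|K|\lesssim\omega_j2^{-j}$ and $|K'|\lesssim\omega_j2^{-2j}$, and $K$ is odd. So the kernels $\psi_j:=(C_0\omega_j)^{-1}K\chi_{I_j}$ are admissible for an absolute constant $C_0$. Apply Theorem \ref{thm general} to each of the sets $\{j:2^s\le1+|j|<2^{s+1}\}$, $s\ge0$. This gives
\[
\sum_{j\in\Z}\omega_j\|T_j(f_1,\dots,f_k)\|_r\lesssim\sum_{s\ge0}2^{s(\epsilon-1)}2^{s(1-c)}\lesssim1 .
\]
Hence the contributions of the whole sets $I_j$ are absolutely summable almost everywhere, and their absolute sum is bounded in $L^r$.

A partial set contributes $O(\omega_jS_j)$, with $S_j$ as in \eqref{Sj}. Since $(1-\epsilon)r>1$, we have $\sum_j\|\omega_jS_j\|_r^r\lesssim1$. Thus $\sup_j\omega_jS_j$ is bounded in $L^r$, and $\omega_jS_j\to0$ almost everywhere as $|j|\to\infty$. This gives the maximal inequality and the existence of the limit.
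\end{proof}

\end{document}
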